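\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\re}{\operatorname{Re}}

\title[Minimal Legendrians of small CR-volume]{Minimal Legendrian Submanifolds of Small CR-Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed connected minimal Legendrian submanifold of $\Sph^{2n+1}$, $n\geq 3$, that is invariant under a non-trivial Hopf rotation is either a great sphere or has more than twice the CR-volume of one. Hence, in all dimensions, the only embedded minimal Lagrangian submanifolds of $\CP^n$ whose special Lagrangian cones have density at most two are $\RP^n$ and the Clifford torus in $\CP^2$. The proof rests on two sharp volume inequalities for minimal submanifolds of spheres of arbitrary codimension.
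\end{abstract}
\maketitle

\section{Introduction}
In \cite{BB}, Bernstein-Bhattacharya adapted the conformal volume of Li-Yau \cite{LY} to CR-geometry. They defined the \emph{CR-volume} of a horizontal submanifold $\Sigma\subset \Sph^{2n+1}$ by
$$
\lambda_{CR}[\Sigma]=\sup_{\Psi\in Aut_{CR}(\Sph^{2n+1})}|\Psi(\Sigma)|,
$$
where $|\cdot|$ is volume in the round metric. If $\Sigma$ is a closed connected minimal Legendrian submanifold, then $\lambda_{CR}[\Sigma]=|\Sigma|$ by Proposition \ref{CompareProp}, and
$$
\Theta(\Sigma)=\frac{|\Sigma|}{|\Sph^{\dim \Sigma}|}
$$
is the density of the special Lagrangian cone over $\Sigma$. Thus the minimal Legendrian submanifolds of small CR-volume model the simplest singularities of special Lagrangian submanifolds.

The natural threshold is $\Theta=2$, the density of a double point. To our knowledge, the only known example below it, apart from great spheres, is the hexagonal torus of Harvey-Lawson \cite{HL},
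$$
\Sigma_H=\set{z\in \Sph^5: |z_1|=|z_2|=|z_3|,\ z_1z_2z_3>0}, \qquad \Theta(\Sigma_H)=\frac{\pi}{\sqrt3}\approx 1.814 .
$$
It is conjectured in \cite[Conjecture 1.6]{BB} that $\Sigma_H$ has least area among minimal Legendrian surfaces of positive genus. We study the corresponding problem in all dimensions, where conformal parameterizations and the Gauss-Bonnet theorem are not available. Throughout, submanifolds are closed, smooth and embedded, and have dimension at least two.

Every connected minimal Lagrangian submanifold of $\CP^n$ lifts along the Hopf fibration to a closed connected minimal Legendrian submanifold -- see Lemma \ref{LiftLem}. Our main result classifies the lifts up to the threshold.

\begin{thm}\label{EmbeddedThm}
Let $L\subset \CP^n$, $n\geq 2$, be a closed connected embedded minimal Lagrangian submanifold and let $\Sigma\subset \Sph^{2n+1}$ be a connected Legendrian lift of $L$. If
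$$
\lambda_{CR}[\Sigma]\leq 2|\Sph^n|,
$$
then, up to a unitary transformation, either $L=\RP^n$ and $\Sigma=\Sph^n$, or $n=2$, $L$ is the Clifford torus and $\Sigma=\Sigma_H$.
\end{thm}

In particular, among the non-flat special Lagrangian cones of all dimensions that arise in this way, the cone over $\Sigma_H$ is the unique one of least density. For orientable surfaces the theorem is a consequence of the recent uniqueness theorem of Luo-Ma-Yin \cite{LMY}, which we use. Other related results for tori may be found in \cite{Haskins, BB, WXZ}. When $n\geq 3$, all we need from $L$ is that its lift is preserved by a non-trivial \emph{Hopf rotation} $z\mapsto \zeta z$, $|\zeta|=1$.

\begin{thm}\label{HopfThm}
Let $\Sigma\subset \Sph^{2n+1}$, $n\geq 3$, be a connected minimal Legendrian submanifold with $\zeta\Sigma=\Sigma$ for some unit complex number $\zeta\neq 1$. Either $\Sigma$ is totally geodesic or $\Theta(\Sigma)>2$.
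\end{thm}

For the comparison with $\Sigma_H$, the symmetry can be replaced by a moment condition. It holds, for instance, whenever the unitary symmetries of $\Sigma$ fix no non-zero complex quadratic form.

\begin{thm}\label{MomentThm}
Let $\Sigma\subset \Sph^{2n+1}$, $n\geq 3$, be a connected minimal Legendrian submanifold with $\int_\Sigma z_jz_l\, dV=0$ for all $j,l$. Then
$$
\Theta(\Sigma)>1.828>\Theta(\Sigma_H).
$$
If $n\geq 8$, then $\Theta(\Sigma)>2$.
\end{thm}

These results are derived from two inequalities for general minimal submanifolds of spheres. Cheng-Li-Yau \cite{CLY} showed that the volume of a linearly full minimal submanifold grows with its codimension. Further estimates of this kind are due to Ge-Li \cite{GL1,GL2} and Wang-Xie \cite{WX}. We determine the optimal one for submanifolds of real projective space.

\begin{thm}\label{AntipodalThm}
Let $\Sigma\subset \Sph^{N-1}$ be an $m$-dimensional minimal submanifold that spans $\Real^N$. If $\Sigma=-\Sigma$, then
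$$
\Theta(\Sigma)\geq \frac{N}{m+1}.
$$
Equality holds if and only if $\Sigma$ is a union of great spheres with linearly independent spans.
\end{thm}

The second inequality requires no symmetry. It involves the Hilbert-Schmidt norm of the \emph{tensor of inertia} $M_\Sigma=|\Sigma|^{-1}\int_\Sigma y\otimes y\, dV$.

\begin{thm}\label{InertiaThm}
Let $\Sigma\subset \Sph^{N-1}$ be an $m$-dimensional minimal submanifold. If $m\geq 8$, then
\begin{equation}\label{SharpInertiaEqn}
\Theta(\Sigma)\geq \frac{1}{(m+1)|M_\Sigma|^2},
\end{equation}
with equality if and only if $\Sigma$ is a union of great spheres with mutually orthogonal spans. More generally, if $m\geq 3$ and $Q=1-(m+1)|M_\Sigma|^2$, then
\begin{equation}\label{InertiaEqn}
1-\frac{1}{\Theta(\Sigma)}\geq (1-\eta_m)Q+\eta_m\frac{Q^2}{1+|M_\Sigma|^2}.
\end{equation}
Here $\eta_m\in[0,0.169)$ is given by \eqref{EtaEqn} and vanishes for $m\geq 8$.
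\end{thm}

\begin{rem}
The torus $\Sigma_H$ shows that Theorem \ref{AntipodalThm} fails without the symmetry. The Veronese embedding of $\RP^3$ in $\Sph^8$ has $|M_\Sigma|^2=\frac19$ and $\Theta=\frac12(\frac83)^{3/2}<\frac94$, so \eqref{SharpInertiaEqn} fails when $m=3$.
\end{rem}

We expect that Theorem \ref{HopfThm} holds with no symmetry at all.

\begin{conj}\label{GapConj}
If $n\geq 3$, then every connected minimal Legendrian submanifold of $\Sph^{2n+1}$ with $\Theta\leq 2$ is totally geodesic.
\end{conj}

We do not prove this, nor do we settle \cite[Conjecture 1.6]{BB}. Our results show that a counterexample to Conjecture \ref{GapConj} must have a non-zero holomorphic quadratic moment and cannot be preserved by any non-trivial Hopf rotation.

\section{Geometric background}
We fix notation and collect some elementary facts, most of which are standard.

\subsection{Height functions on minimal submanifolds}
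Let $\Sigma\subset \Sph^{N-1}\subset \Real^N$ be an $m$-dimensional minimal submanifold with metric $g_\Sigma$ and second fundamental form $\mathbf{A}$. The measure $d\mu=|\Sph^m|^{-1}dV$ has total mass $\Theta=\Theta(\Sigma)$. For $y\in \Sigma$, let $V_y=\Real y\oplus T_y\Sigma$, and let $a^{\perp_y}$ be the component of $a\in \Real^N$ orthogonal to $V_y$. The function $f(y)=a\cdot y$ satisfies
\begin{equation}\label{HeightEqn}
\nabla^2 f=-fg_\Sigma+a\cdot \mathbf{A},\qquad \Delta f=-mf,\qquad |\nabla f|^2=|a|^2-f^2-|a^{\perp_y}|^2.
\end{equation}

For $(x,y)\in \Sigma\times \Sigma$ set
$$
t=x\cdot y,\qquad \rho=1-t=\tfrac12|x-y|^2,\qquad q=|x^{\perp_y}|^2,
$$
so that $0\leq q\leq 1-t^2$. If $y=\exp_x(\delta e)$ for a unit vector $e$, then
\begin{equation}\label{DiagonalEqn}
\rho=\tfrac12\delta^2+O(\delta^4)\quad\mbox{and}\quad q=\tfrac14|\mathbf{A}_x(e,e)|^2\delta^4+O(\delta^5).
\end{equation}
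Unless otherwise indicated, derivatives and integrals are taken in $y$ with $x$ fixed. By \eqref{HeightEqn},
\begin{equation}\label{LaplaceEqn}
\Delta\phi(t)=\mathcal{L}\phi-q\phi'',\quad\mbox{where}\quad \mathcal{L}\phi=(1-t^2)\phi''-mt\phi'.
\end{equation}
We write $\av{F}$ for the average of $F$ over $\Sigma\times\Sigma$. Thus $\av{t}=0$ and $\av{t^2}=|M_\Sigma|^2$. Integrating \eqref{LaplaceEqn} with $\phi=t^{j+2}$ gives
\begin{equation}\label{MomentEqn}
\av{qt^j}=\av{t^j}-\frac{m+j+1}{j+1}\av{t^{j+2}},\qquad j\geq 0.
\end{equation}
In particular, $\av{q}$ is the number $Q$ of Theorem \ref{InertiaThm}.

We also use test functions with poles. Let
$$
c_m=\int_{-1}^1(1-s^2)^{\frac m2-1}ds=\frac{|\Sph^m|}{|\Sph^{m-1}|}.
$$

\begin{lem}\label{FluxLem}
Let $\tau\leq 1$ be a continuous function on $\Sigma$ that equals $1$ exactly at $x_1,\ldots,x_p$. Suppose $\tau$ is smooth near these points and $\nabla^2\tau=-g_\Sigma$ at each of them. Let $\phi$ be a $C^2$ function with $(1-s^2)^{\frac m2}\phi'(s)\to c_m$ as $s\to 1^-$ and such that $\phi(\tau)$ is $C^2$ on $\set{\tau<1}$. For $F\in C^\infty(\Sigma)$,
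$$
\lim_{\epsilon\to 0^+}\int_{\set{\tau<1-\epsilon}}\big(F\Delta\phi(\tau)-\phi(\tau)\Delta F\big)d\mu=\sum_{j=1}^pF(x_j).
$$
\end{lem}
\begin{proof}
Let $\delta=\sqrt{2\epsilon}$. For small $\epsilon$, the boundary of the domain consists of one sphere about each $x_j$, and the outward conormal is $\nabla\tau/|\nabla \tau|$. Up to factors $1+o(1)$, each sphere has volume $|\Sph^{m-1}|\delta^{m-1}$, and on it $|\nabla\tau|=\delta$ and $\phi'(\tau)=c_m\delta^{-m}$. Moreover, $\phi(\tau)=o(\delta^{1-m})$ there. The claim follows from Green's identity.
\end{proof}

Define $G$ on $[-1,1)$ by $G(0)=0$ and
$$
G'(t)=(1-t^2)^{-\frac m2}\int_{-1}^t(1-s^2)^{\frac m2-1}ds.
$$
This function is analytic, including at $-1$, and $\mathcal{L}G=1$. Lemma \ref{FluxLem} with $\tau=t$ and $F=1$ gives $\int_\Sigma(1-qG'')d\mu=1$. This is a form of the monotonicity formula -- compare \cite{CG, GL1}. Averaging in $x$ yields
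\begin{equation}\label{VolumeEqn}
1-\frac1\Theta=\av{k\,U(t)},\quad\mbox{where}\quad k=\frac{q}{\rho^2}\quad\mbox{and}\quad U(t)=(1-t)^2G''(t).
\end{equation}
By \eqref{DiagonalEqn}, $k$ is bounded. The properties of $U$ that we need are proved in Appendix \ref{OneVarSec}.

\subsection{Legendrian submanifolds and the Hopf fibration}
Suppose now that $\Sigma\subset \Sph^{2n+1}\subset\Cplx^{n+1}$ is minimal and Legendrian. Thus $m=n$ and $V_y^\perp=iV_y$. For a unit complex number $\zeta$ set
$$
w=\sum_{j=1}^{n+1}y_j\bar x_j,\qquad t_\zeta=(\zeta x)\cdot y=\re(\bar\zeta w),\qquad q_\zeta=|(\zeta x)^{\perp_y}|^2.
$$
If $x=a+ib$ with $a,b\in V_y$ and $\zeta=e^{i\varphi}$, then $q_\zeta=|a\sin\varphi+b\cos\varphi|^2$. Hence, there is a complex number $\beta=\beta(x,y)$ such that
\begin{equation}\label{QzetaEqn}
q_\zeta=\tfrac12+\tfrac12\re(\beta\zeta^2),\qquad |\beta|\leq 1.
\end{equation}
In particular, $q_1+q_i=1$. As $w=t_1+it_i$, it follows from \eqref{HeightEqn} that
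\begin{equation}\label{WEqn}
\Delta w=-nw,\qquad \nabla w\cdot\nabla\bar w=1-|w|^2,\qquad \Delta|w|^2=2-2(n+1)|w|^2.
\end{equation}
Therefore $\av{|w|^2}=\frac1{n+1}$, and
\begin{equation}\label{LegInertiaEqn}
|M_\Sigma|^2=\tfrac12\av{|w|^2+\re w^2}=\frac{1}{2(n+1)}+\frac{1}{2|\Sigma|^2}\sum_{j,l}\Big|\int_\Sigma z_jz_l\,dV\Big|^2.
\end{equation}

Let $\Omega(y)=\det_{\Cplx}(y,e_1,\ldots,e_n)^2$, where $e_1,\ldots,e_n$ is any orthonormal basis of $T_y\Sigma$. This function has modulus one. It is locally constant, because a minimal Lagrangian cone has locally constant phase \cite{HL}. A choice of its square root on each component orients $\Sigma$.

\begin{lem}\label{FullLem}
Let $\Sigma\subset \Sph^{2n+1}$ be a connected minimal Legendrian submanifold.
\begin{enumerate}
\item If $\zeta\Sigma=\Sigma$, then $\zeta^{2n+2}=1$.
\item If $\Sigma$ is not totally geodesic, then it spans $\Real^{2n+2}$.
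\end{enumerate}
\end{lem}
\begin{proof}
The first claim follows from $\Omega(\zeta y)=\zeta^{2n+2}\Omega(y)$. For the second, suppose $a\neq 0$ is orthogonal to $\Sigma$. Then $a\perp V_y$, and so $ia\in V_y$, for every $y$. By \eqref{HeightEqn}, $f=(ia)\cdot y$ is a non-zero solution of $\nabla^2f=-fg_\Sigma$. Obata's theorem \cite{Obata} implies that $\Sigma$ is isometric to the unit sphere. Its scalar curvature is $n(n-1)-|\mathbf{A}|^2$, so $\mathbf{A}=0$.
\end{proof}

\begin{lem}\label{LiftLem}
Let $\Pi:\Sph^{2n+1}\to\CP^n$ be the Hopf fibration and let $L\subset\CP^n$ be a connected minimal Lagrangian submanifold. Then $\Pi^{-1}(L)$ is foliated by closed connected minimal Legendrian submanifolds, which differ by Hopf rotations. If $\Sigma$ is one of them, then the group $\Gamma=\set{\zeta:\zeta\Sigma=\Sigma}$ is finite and non-trivial, and $L=\Sigma/\Gamma$.
\end{lem}
\begin{proof}
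By \cite{Reckziegel}, $\Pi^{-1}(L)$ is foliated by local horizontal lifts of $L$, and these are minimal and Legendrian. The function $\Omega$ is smooth on $\Pi^{-1}(L)$, is constant on the leaves and satisfies $\Omega(\zeta y)=\zeta^{2n+2}\Omega(y)$. Hence it is a submersion to the circle, and the leaves are the components of its level sets. In particular, each leaf $\Sigma$ is closed and embedded, and it covers $L$. Hopf rotations permute the leaves, so $\zeta\Sigma=\Sigma$ as soon as $\Sigma$ contains both $y$ and $\zeta y$. Thus $L=\Sigma/\Gamma$, and $\Gamma$ is finite by Lemma \ref{FullLem}.

Finally, every closed Legendrian submanifold of $\Sph^{2n+1}$ meets some Hopf circle at least twice. This is the strict chord property of the round sphere -- see \cite{Ziltener, Kang}. Hence $\Gamma$ is non-trivial.
\end{proof}

\subsection{CR-volume and conformal volume}
The next observation allows us to replace CR-volume by volume. It also answers, in the negative, the question in \cite[Section 4.2]{BB} of whether the conformal volume $\lambda_c$ can be smaller than the CR-volume.

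\begin{prop}\label{CompareProp}
Every horizontal submanifold $\Sigma\subset\Sph^{2n+1}$ satisfies $|\Sigma|\leq\lambda_{CR}[\Sigma]\leq\lambda_c[\Sigma]$. If $\Sigma$ is minimal, then the three quantities agree.
\end{prop}
\begin{proof}
Let $m=\dim\Sigma$. By \cite[Section 4.1]{BB} and the usual formula for the conformal factor of a M\"obius transformation,
$$
\lambda_{CR}[\Sigma]=\sup_{|b|<1}\int_\Sigma\frac{(1-|b|^2)^{\frac m2}}{|1+\sum_j\bar b_jy_j|^m}dV,\qquad \lambda_c[\Sigma]=\sup_{|b|<1}\int_\Sigma\frac{(1-|b|^2)^{\frac m2}}{(1+b\cdot y)^m}dV.
$$
As $1+b\cdot y>0$ is the real part of $1+\sum_j\bar b_jy_j$, the inequalities follow. El Soufi-Ilias \cite{ESI} proved that $\lambda_c[\Sigma]=|\Sigma|$ for minimal submanifolds of every dimension.
\end{proof}

\section{Antipodally symmetric minimal submanifolds}

\subsection{A mean value inequality on hemispheres}
Let $\Sigma\subset\Sph^{N-1}$ be any $m$-dimensional minimal submanifold and fix $x\in\Sigma$. We write $s_+=\max(s,0)$. Define $B$ on $[-1,1)$ by $B=0$ on $[-1,0]$, $B'(0)=0$ and
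$$
B''(t)=2(m+1)(1-t^2)^{-\frac m2-1}\int_0^t(1-s^2)^{\frac m2}ds\quad\mbox{for } t\geq 0.
$$
This function is $C^2$, convex and non-negative. For $t>0$,
$$
(\mathcal{L}B+mB)'=(1-t^2)B'''-(m+2)tB''=2(m+1).
$$
Hence, by \eqref{LaplaceEqn}, away from $x$ we have
\begin{equation}\label{BEqn}
(\Delta+m)B(t)=2(m+1)t_+-qB''.
\end{equation}
Since $2(m+1)\int_0^1(1-s^2)^{\frac m2}ds=mc_m$, L'H\^opital's rule shows that $(1-t^2)^{\frac m2}B'\to c_m$ as $t\to 1^-$. By \eqref{DiagonalEqn}, $qB''$ is integrable.

\begin{lem}\label{LinearMVLem}
If $\Delta h=-mh$, then
$$
h_+(x)+\int_\Sigma h_+\,qB''\,d\mu\leq 2(m+1)\int_\Sigma h_+t_+\,d\mu.
$$
\end{lem}
\begin{proof}
Let $F=\chi(h)$, where $\chi(s)=\frac12(s+\sqrt{s^2+\delta^2})$ and $\delta>0$. Then
$$
(\Delta+m)F=\chi''(h)|\nabla h|^2+m\big(\chi(h)-h\chi'(h)\big)\geq 0.
$$
By Lemma \ref{FluxLem} and \eqref{BEqn},
\begin{align*}
F(x)&=\lim_{\epsilon\to0^+}\int_{\set{t<1-\epsilon}}\big(F(\Delta+m)B(t)-B(t)(\Delta+m)F\big)d\mu\\
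&\leq\int_\Sigma F\big(2(m+1)t_+-qB''\big)d\mu.
\end{align*}
Now let $\delta\to0$.
\end{proof}

Applying the Cauchy-Schwarz inequality to Lemma \ref{LinearMVLem} would lose a factor depending on the volume. We avoid this by first subtracting a multiple of the eigenfunction $t$. This device is a dual form of Caffarelli's construction of mean value sets by the obstacle problem \cite{Caffarelli, BBL}.

\begin{prop}\label{MVProp}
If $\Delta f=-mf$, then
$$
f(x)^2\leq 2(m+1)\int_{\set{t>0}}f^2d\mu.
$$
If equality holds and $f(x)\neq0$, then $\mathbf{A}_x=0$.
\end{prop}
\begin{proof}
We may assume $c=\frac12f(x)>0$. The function $h=f-ct$ satisfies $\Delta h=-mh$ and $h(x)=c$. Moreover,
$$
4c\,th=f^2-(f-2ct)^2\leq f^2.
$$
Hence, Lemma \ref{LinearMVLem} gives
$$
c+\int_\Sigma h_+\,qB''\,d\mu\leq\frac{m+1}{2c}\int_{\set{t>0}}f^2d\mu,
$$
and multiplying by $4c$ proves the inequality. If equality holds, then $h_+qB''$ vanishes identically. As $h$ and $B''$ are positive near $x$, the function $q$ vanishes there, and so $\mathbf{A}_x=0$ by \eqref{DiagonalEqn}.
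\end{proof}

\subsection{The volume bound}
We pass from a mean value inequality to a dimension count in the usual way -- see, e.g., \cite{Li}.

\begin{proof}[Proof of Theorem \ref{AntipodalThm}]
The restrictions of linear functions to $\Sigma$ form a space of dimension $N$. Let $f_1,\ldots,f_N$ be an orthonormal basis of it in $L^2(\mu)$. Fix $x\in\Sigma$ and let $f=\sum_jf_j(x)f_j$. Then
$$
K(x):=\sum_jf_j(x)^2=f(x)=\int_\Sigma f^2d\mu>0.
$$
The antipodal map preserves $f^2$ and exchanges $\set{t>0}$ with $\set{t<0}$. So Proposition \ref{MVProp} gives $K(x)^2\leq(m+1)K(x)$. Hence,
$$
N=\int_\Sigma K\,d\mu\leq(m+1)\Theta.
$$
If equality holds, then it holds in Proposition \ref{MVProp} at every $x$, and $\Sigma$ is a union of $\Theta$ great spheres. For such a union, $N=(m+1)\Theta$ exactly when the spans are linearly independent.
\end{proof}

\section{Lower bounds for volume from the tensor of inertia}

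\subsection{A two-point identity}
Let $\Sigma\subset\Sph^{N-1}$ again be any $m$-dimensional minimal submanifold. In view of \eqref{VolumeEqn}, we wish to bound $\av{kU}$ from below in terms of $\av{k\rho^2}=Q$. To do so we use minimality at both $x$ and $y$, and compare the two normal spaces by the reflection that exchanges these points. This reflection is familiar from two-point maximum principles, as in the work of Andrews \cite{Andrews} and Brendle \cite{Brendle}. Here it enters an integral identity.

For $x\neq y$, let
$$
v=\frac{x^{\perp_y}}{\rho},\qquad \tilde v=\frac{y^{\perp_x}}{\rho},\qquad Ra=a-\frac{a\cdot(x-y)}{\rho}(x-y),\qquad Z=v-R\tilde v.
$$
Thus $k=|v|^2$, and $\tilde k=|\tilde v|^2$ is obtained from $k$ by exchanging $x$ and $y$. As $R$ is an orthogonal involution, $|Z|$ is symmetric in $x$ and $y$.

\begin{lem}\label{GradientLem}
For $x\neq y$, one has $\nabla_xk\cdot\nabla_xt=|Z|^2+k-\tilde k$.
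\end{lem}
\begin{proof}
Since $\tilde v\cdot x=0$ and $\tilde v\cdot y=\rho\tilde k$, we have $R\tilde v=\tilde v+\tilde k(x-y)$. The vector
$$
\xi=\nabla_xt=y-tx-\rho\tilde v
$$
satisfies $|\xi|^2=\rho(1+t-\rho\tilde k)$ and $\xi^{\perp_y}=-t\rho v-\rho\tilde v^{\perp_y}$. Keeping $y$ fixed and differentiating in $x$ along $\xi$, we obtain
$$
D_\xi v=\frac{\xi^{\perp_y}}{\rho}+\frac{|\xi|^2}{\rho}v=v-\tilde v^{\perp_y}-\rho\tilde kv=Z^{\perp_y}.
$$
Hence $D_\xi k=2v\cdot Z=|Z|^2+|v|^2-|R\tilde v|^2$.
\end{proof}

\begin{prop}\label{TwoPointProp}
For every $\psi\in C^1([-1,1])$,
\begin{equation}\label{TwoPointEqn}
\av{k\big(mt\psi-(1-t^2-\rho^2\tilde k)\psi'\big)}=\av{\psi|Z|^2}.
\end{equation}
In particular,
\begin{equation}\label{TwoIneqEqn}
\av{kt}\geq0\quad\mbox{and}\quad\av{k\big(1+2mt-(m+1)t^2\big)}\geq\frac{Q^2}{1+|M_\Sigma|^2}.
\end{equation}
\end{prop}
\begin{proof}
Fix $y$. By \eqref{LaplaceEqn} and Lemma \ref{GradientLem}, the vector field $k\psi(t)\nabla_xt$ on $\Sigma\setminus\set{y}$ has divergence
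$$
k\big((1-t^2-\rho^2\tilde k)\psi'-mt\psi\big)+\psi\big(|Z|^2+k-\tilde k\big).
$$
The field and its divergence are bounded, so the divergence integrates to zero. Averaging in $y$ and using that $\av{\psi(k-\tilde k)}=0$ by symmetry gives \eqref{TwoPointEqn}.

The choice $\psi=1$ yields $m\av{kt}=\av{|Z|^2}\geq 0$. The choice $\psi=2-t$ yields
\begin{equation}\label{QuadraticEqn}
\av{k\big(1+2mt-(m+1)t^2\big)}=\av{\rho^2k\tilde k+(2-t)|Z|^2}.
\end{equation}
Let $\bar k=\frac12(k+\tilde k)$. Since $\big||v|-|\tilde v|\big|\leq|Z|$,
$$
\bar k^2-k\tilde k=\tfrac14(|v|-|\tilde v|)^2(|v|+|\tilde v|)^2\leq|Z|^2\bar k.
$$
As $\rho^2\bar k\leq1\leq2-t$, the right-hand side of \eqref{QuadraticEqn} is at least $\av{\rho^2\bar k^2}$. Finally, $\av{\rho^2\bar k}=\av q=Q$ and $\av{\rho^2}=1+|M_\Sigma|^2$, so the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{The volume bounds}
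We now combine \eqref{TwoIneqEqn} with a quadratic lower bound for $U$.

\begin{proof}[Proof of Theorem \ref{InertiaThm}]
By Lemma \ref{QuadraticLem}, there is a $\kappa_m>0$ such that
$$
U(t)\geq(1-\eta_m)\rho^2+\eta_m\big(1+2mt-(m+1)t^2\big)+\kappa_mt.
$$
Multiply by $k$ and average. By \eqref{VolumeEqn} and \eqref{TwoIneqEqn}, this gives \eqref{InertiaEqn}. When $m\geq8$ we have $\eta_m=0$, and \eqref{InertiaEqn} is the same as \eqref{SharpInertiaEqn}.

For $m\geq8$ the bound on $U$ is strict when $t\neq0$. Equality in \eqref{SharpInertiaEqn} therefore forces $q=0$ wherever $t\neq0$. By \eqref{DiagonalEqn}, $\Sigma$ is then a disjoint union of great spheres. If $x$ and $y$ lie on different spheres, then $q>0$, and so $t=0$. Conversely, a union of $j$ great spheres with mutually orthogonal spans has $\Theta=j$ and $|M_\Sigma|^2=\frac1{j(m+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MomentThm}]
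By \eqref{LegInertiaEqn}, $|M_\Sigma|^2=\frac1{2(n+1)}\leq\frac18$ and $Q=\frac12$. Hence \eqref{InertiaEqn} gives
$$
\frac1\Theta\leq\frac12+\eta_n\Big(\frac12-\frac29\Big)<\frac12+\frac5{18}\cdot0.169<0.547,
$$
and so $\Theta>1.828$. If $n\geq8$, then \eqref{SharpInertiaEqn} gives $\Theta\geq2$. Equality is impossible, as $\Sigma$ is connected.
\end{proof}

\section{Legendrian submanifolds invariant under a Hopf rotation}
Theorem \ref{AntipodalThm} treats rotations of order two, and Theorem \ref{MomentThm} treats all other orders when $n\geq8$. The remaining cases use the Legendrian condition in a more detailed way.

\subsection{Rotations of large order}
The following is a monotonicity argument in $\CP^n$.

\begin{lem}\label{FiberLem}
If a Hopf circle contains $p$ points of a minimal Legendrian submanifold $\Sigma$, then $\Theta(\Sigma)\geq\frac p2$.
\end{lem}
\begin{proof}
Let $x$ be one of the points and set $r=|w|$. Then $r=1$ exactly at the points $\zeta x\in\Sigma$. Near such a point $r^2=t_\zeta^2+t_{i\zeta}^2$, and both $t_{i\zeta}$ and its gradient vanish at $\zeta x$. Thus $\nabla^2r=-g_\Sigma$ at these points. In particular, there are finitely many of them.

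At a point where $w=r\zeta\neq0$ we have $\nabla r=\nabla t_\zeta$. By \eqref{HeightEqn} and \eqref{WEqn},
$$
|\nabla r|^2=1-r^2-q_\zeta\quad\mbox{and}\quad r\Delta r=q_\zeta-nr^2.
$$
Let $\phi(s)=G(s)+G(-s)$. This function is even, so $\phi(r)$ is smooth on $\set{r<1}$. It satisfies $\mathcal{L}\phi=2$. By Lemma \ref{AbsMonLem}, $G''$ is convex, so $\phi''$ is non-decreasing on $[0,1)$ and $\phi'(r)\leq r\phi''(r)$. Hence,
$$
\Delta\phi(r)=2-q_\zeta\Big(\phi''(r)-\frac{\phi'(r)}r\Big)\leq2.
$$
By \eqref{WEqn} the set $\set{w=0}$ has empty interior, so $\Delta\phi(r)\leq2$ on all of $\set{r<1}$. Lemma \ref{FluxLem} with $\tau=r$ and $F=1$ gives $p\leq2\Theta$.
\end{proof}

\subsection{Rotations of order three in dimension five}

\begin{prop}\label{FiveProp}
If $\Sigma\subset\Sph^{11}$ is a minimal Legendrian submanifold with $e^{2\pi i/3}\Sigma=\Sigma$, then $\Theta(\Sigma)>2$.
\end{prop}
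\begin{proof}
The symmetry implies that $\av{w^a\bar w^b}=0$ unless $3$ divides $a-b$. Hence, $\av q=\frac12$ and
$$
\av{t^3}=\tfrac14\re\av{w^3},\qquad\av{t^5}=\tfrac5{16}\re\av{w^4\bar w}.
$$
Integrating by parts and using \eqref{WEqn},
$$
5\av{w^4\bar w}=\av{\nabla w^4\cdot\nabla\bar w}=4\av{w^3}-4\av{w^4\bar w}.
$$
It follows that $\av{t^5}=\frac59\av{t^3}$. By \eqref{MomentEqn}, $\av{qt}=-\frac72\av{t^3}$ and $\av{qt^3}=-\frac14\av{t^3}$. Therefore,
\begin{equation}\label{OddEqn}
\av{q(14t^3-t)}=0.
\end{equation}

Next we bound $\av{qt^4}$ from below. Write $w=re^{i\varphi}$ and $\varphi_\zeta=\varphi-\arg\zeta$. By \eqref{QzetaEqn}, there is an angle $\varphi_0$, independent of $\zeta$, with
$$
q_\zeta t_\zeta^4=\frac{r^4}{16}\big(1+|\beta|\cos(2\varphi_\zeta-\varphi_0)\big)\big(3+4\cos2\varphi_\zeta+\cos4\varphi_\zeta\big).
$$
Averaging over the cube roots of unity removes the frequencies that are not divisible by three. Hence,
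$$
\frac13\sum_{\zeta^3=1}q_\zeta t_\zeta^4=\frac{r^4}{16}\Big(3+2|\beta|\cos\varphi_0+\tfrac12|\beta|\cos(6\varphi-\varphi_0)\Big)\geq\frac{r^4}{32}.
$$
By the symmetry, the left-hand side has average $\av{qt^4}$. The number $\av{r^4}$ is the squared Hilbert-Schmidt norm of the average of $(y\otimes y)(y\otimes y)^*$ over $\Sigma$. This is a Hermitian operator of trace one on $\mathrm{Sym}^2\Cplx^6$, which has dimension $21$. So $\av{r^4}\geq\frac1{21}$, a case of the Welch bound \cite{Welch}. Thus,
\begin{equation}\label{EvenEqn}
\av{q\Big(t^4-\frac1{336}\Big)}\geq\frac1{32\cdot21}-\frac1{672}=0.
\end{equation}

By Lemma \ref{SexticLem},
$$
U(t)>3t+\rho^2\Big(1+\frac1{20}(14t^3-t)+\frac13\Big(t^4-\frac1{336}\Big)\Big).
$$
Multiply by $k$, which is not identically zero, and average. By \eqref{VolumeEqn}, \eqref{TwoIneqEqn}, \eqref{OddEqn} and \eqref{EvenEqn}, we obtain $1-\Theta^{-1}>\av q=\frac12$.
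\end{proof}

\subsection{The classification}
It remains to assemble the cases.

\begin{proof}[Proof of Theorem \ref{HopfThm}]
Suppose $\Sigma$ is not totally geodesic. By Lemma \ref{FullLem}, $\zeta$ has finite order. After replacing $\zeta$ by a power, we may assume that its order is a prime $p$, which divides $2n+2$.

If $p=2$, then $\Sigma=-\Sigma$, and $\Sigma$ spans $\Real^{2n+2}$ by Lemma \ref{FullLem}. Theorem \ref{AntipodalThm} and its equality case give $\Theta>2$. If $p\geq5$, then $\Theta\geq\frac52$ by Lemma \ref{FiberLem}.

If $p=3$, then $3$ divides $n+1$, so either $n=5$ or $n\geq8$. The first case is Proposition \ref{FiveProp}. In the second, $\int_\Sigma z_jz_l\,dV=\zeta^2\int_\Sigma z_jz_l\,dV$, so these moments vanish and Theorem \ref{MomentThm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EmbeddedThm}]
By Proposition \ref{CompareProp}, $\Theta(\Sigma)\leq2$. By Lemma \ref{LiftLem}, $L=\Sigma/\Gamma$ for a non-trivial finite group $\Gamma$ of Hopf rotations. If $\Sigma$ is totally geodesic, then it is the unit sphere of a Lagrangian subspace and $L$ is congruent to $\RP^n$. Suppose it is not. Then $n=2$ by Theorem \ref{HopfThm}.

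If $\Gamma$ had even order, then $\Sigma=-\Sigma$, and Lemma \ref{FullLem} and Theorem \ref{AntipodalThm} would give $\Theta>2$. So $\Gamma$ has odd order and preserves the orientation of $\Sigma$. Thus $L$ is an orientable embedded Lagrangian surface in $\CP^2$. It is null-homologous and its normal bundle is isomorphic to its tangent bundle, so it is a torus. Luo-Ma-Yin \cite[Theorem 1.2]{LMY} proved that every embedded minimal Lagrangian torus in $\CP^2$ is the image of the Clifford torus under an element of $\mathbf{PU}(3)$. The connected Legendrian lifts of the Clifford torus are the Hopf rotations of $\Sigma_H$.
\end{proof}

\appendix
\section{Estimates in one variable}\label{OneVarSec}
Here we prove the polynomial lower bounds for $U(t)=(1-t)^2G''(t)$. Let $\gamma_m=mG'(0)=\frac12mc_m$. Then
$$
\gamma_3=\frac{3\pi}4,\qquad\gamma_4=\frac83,\qquad\gamma_{m+2}=\frac{m+2}{m+1}\gamma_m.
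$$

\begin{lem}\label{AbsMonLem}
For $m\geq2$, the functions $G''$ and $U$ and all of their derivatives are non-negative on $[-1,1)$. Moreover, $U(-1)=\frac4{m+2}$, and $G''=\sum_jg_jt^j$ for $|t|<1$, where
$$
g_0=1,\qquad g_1=\gamma_m,\qquad g_{j+2}=\frac{j+m+1}{j+1}g_j.
$$
\end{lem}
\begin{proof}
Let $g=G''$. Differentiating $\mathcal{L}G=1$ twice gives
$$
(1-t^2)g'-(m+2)tg=mG',\qquad(1-t^2)g''-(m+4)tg'-2(m+1)g=0.
$$
Together with $\mathcal{L}G=1$, these yield the stated coefficients $g_j$, as well as $G'(-1)=\frac1m$ and $g(-1)=\frac1{m+2}$. In the variable $\sigma=\frac12(1+t)\in[0,1)$ the second equation is hypergeometric, and so
$$
g=\frac1{m+2}\sum_{j\geq0}a_j\sigma^j,\qquad a_j=(j+1)b_j,\qquad b_j=\prod_{l=0}^{j-1}\frac{l+m+1}{l+\frac m2+2}.
$$
This proves the claim for $G''$. As $m\geq2$, the sequence $b_j$ is non-decreasing. Hence
$$
a_{j+1}-a_j=b_j\Big(1+\Big(\frac m2-1\Big)\frac{j+2}{j+\frac m2+2}\Big)
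$$
is non-decreasing and is at least $a_0=1$. Therefore $U=4(1-\sigma)^2g$ is also a power series in $\sigma$ with non-negative coefficients.
\end{proof}

For $l\geq1$, let $P_{2l}$ be the polynomial of degree at most $2l$ that agrees with $U$ at $-1$ and has the same Taylor polynomial of degree $2l-1$ at $0$. By the error formula for Hermite interpolation, for each $t\in[-1,1)$ there is an $s\in[-1,1)$ with
\begin{equation}\label{HermiteEqn}
U(t)-P_{2l}(t)=\frac{U^{(2l+1)}(s)}{(2l+1)!}\,t^{2l}(t+1)\geq0.
\end{equation}
Set
\begin{equation}\label{EtaEqn}
\hat\eta_m=\frac1{m+2}\Big(\frac{4(m+1)}{m+2}-\gamma_m\Big),\qquad\eta_m=\max(\hat\eta_m,0),
\end{equation}
and let $\kappa_m=\gamma_m-2(m+1)\eta_m$.

\begin{lem}\label{QuadraticLem}
For $m\geq3$, one has $\eta_m<0.169$, $\kappa_m>0$ and, on $[-1,1)$,
$$
U(t)\geq(1-\eta_m)(1-t)^2+\eta_m\big(1+2mt-(m+1)t^2\big)+\kappa_mt.
$$
If $m\geq8$, then $\eta_m=0$ and the inequality is strict for $t\neq0$.
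\end{lem}
\begin{proof}
Since $U(0)=1$, $U'(0)=\gamma_m-2$ and $U(-1)=\frac4{m+2}$,
$$
P_2(t)=(1-t)^2+\gamma_mt-(m+2)\hat\eta_mt^2.
$$
The right-hand side of the claimed inequality is the same expression with $\eta_m$ in place of $\hat\eta_m$. So the inequality follows from \eqref{HermiteEqn}, and it is strict for $t\neq0$ when $\hat\eta_m<0$. To four decimal places,
$$
\begin{array}{c|ccccccc}
m&3&4&5&6&7&8&9\\ \hline
\gamma_m&2.3562&2.6667&2.9452&3.2000&3.4361&3.6571&3.8656\\
\hat\eta_m&0.1688&0.1111&0.0690&0.0375&0.0133&-0.0057&-0.0208
\end{array}
$$
while for $m\geq10$ one has $\gamma_m>4$, and so $\hat\eta_m<0$. The remaining claims follow.
\end{proof}

\begin{lem}\label{SexticLem}
If $m=5$, then, on $[-1,1)$,
$$
U(t)>3t+(1-t)^2\Big(1+\frac1{20}(14t^3-t)+\frac13\Big(t^4-\frac1{336}\Big)\Big).
$$
\end{lem}
\begin{proof}
Let $\gamma=\gamma_5=\frac{15\pi}{16}$. By Lemma \ref{AbsMonLem},
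\begin{align*}
P_6(t)={}&1+(\gamma-2)t+(7-2\gamma)t^2+\big(\tfrac92\gamma-12\big)t^3+(22-7\gamma)t^4\\
&+\big(\tfrac{91}8\gamma-32\big)t^5+\big(\tfrac{207}8\gamma-76+\tfrac47\big)t^6.
\end{align*}
The right-hand side of the claimed inequality equals
$$
1+\tfrac{19}{20}t+\tfrac{11}{10}t^2+\tfrac{13}{20}t^3-\tfrac{16}{15}t^4+\tfrac1{30}t^5+\tfrac13t^6-\tfrac1{1008}(1-t)^2.
$$
Let $T$ be $P_6$ minus this polynomial. By \eqref{HermiteEqn}, it suffices to show that $T>0$ on $[-1,1]$. With an error of less than $10^{-6}$ in each coefficient,
\begin{align*}
T(t)\approx{}&0.000992-0.006741\,t+0.010506\,t^2+0.603594\,t^3\\
&+2.449965\,t^4+1.468807\,t^5+0.446261\,t^6.
\end{align*}

For $t\geq0$ we have $T(t)\geq0.00099-0.007t+0.6t^3$. This is positive, because the first term exceeds $0.007t$ when $t\leq0.14$ and the last term does when $t\geq0.14$.

For $s\in[0,1]$ we have
$$
T(-s)\geq0.00099+0.0067s+0.01s^2-0.604s^3+s^4E(s),
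$$
where $E(s)=2.449-1.469s+0.446s^2$. This function is decreasing on $[0,1]$, with $E(\frac12)=1.826$ and $E(1)=1.426$. If $s\geq\frac12$, then $sE(s)>0.604$, and so $T(-s)>0$. If $s\leq\frac12$, then
$$
0.604s^2-s^3E(s)\leq s^2(0.604-1.82s)\leq\frac{4(0.604)^3}{27(1.82)^2}<0.01.
$$
Hence $T(-s)\geq0.00099-0.0033s+0.01s^2$, which is positive as its discriminant is negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{BBL} B.~Benson, I.~Blank, and J.~LeCrone, \emph{Mean value theorems for Riemannian manifolds via the obstacle problem}, arXiv:1704.07518.

\bibitem{BB} J.~Bernstein and A.~Bhattacharya, \emph{The CR-volume of horizontal submanifolds of spheres}, arXiv preprint, January 2024.

\bibitem{Brendle} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

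\bibitem{Caffarelli} L.~A. Caffarelli, \emph{The obstacle problem}, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1998.

\bibitem{CLY} S.-Y. Cheng, P.~Li, and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. \textbf{106} (1984), 1033--1065.

\bibitem{CG} J.~Choe and R.~Gulliver, \emph{Isoperimetric inequalities on minimal submanifolds of space forms}, Manuscripta Math. \textbf{77} (1992), 169--189.

\bibitem{ESI} A.~El~Soufi and S.~Ilias, \emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. \textbf{275} (1986), 257--267.

\bibitem{GL1} J.~Ge and F.~Li, \emph{Volume gap for minimal submanifolds in spheres}, arXiv:2210.04654.

\bibitem{GL2} J.~Ge and F.~Li, \emph{Volume gap for minimal submanifolds in spheres, II}, arXiv:2608.21144.

\bibitem{HL} R.~Harvey and H.~B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

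\bibitem{Haskins} M.~Haskins, \emph{The geometric complexity of special Lagrangian $T^2$-cones}, Invent. Math. \textbf{157} (2004), 11--70.

\bibitem{Kang} J.~Kang, \emph{On the strong Arnold chord conjecture for convex contact forms}, arXiv:2304.07016.

\bibitem{Li} P.~Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. \textbf{4} (1997), 35--44.

\bibitem{LY} P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{LMY} Y.~Luo, H.~Ma, and J.~Yin, \emph{Uniqueness of embedded minimal Lagrangian tori in $\CP^2$}, arXiv:2609.18749.

\bibitem{Obata} M.~Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem{Reckziegel} H.~Reckziegel, \emph{A correspondence between horizontal submanifolds of Sasakian manifolds and totally real submanifolds of K\"ahlerian manifolds}, Topics in differential geometry, Colloq. Math. Soc. J\'anos Bolyai \textbf{46}, North-Holland, 1988, 1063--1081.

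\bibitem{WX} P.~Wang and Z.~Xie, \emph{Area gaps for minimal surfaces in spheres}, arXiv:2610.28317.

\bibitem{WXZ} P.~Wang, Z.~Xie, and C.~Zhao, \emph{A proof of the Willmore-type conjecture in $\mathbb{C}P^2$}, arXiv:2609.26721.

\bibitem{Welch} L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem{Ziltener} F.~Ziltener, \emph{On the strict Arnold chord property and coisotropic submanifolds of complex projective space}, arXiv:1409.0404.

\end{thebibliography}
\end{document}
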